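\documentclass[12pt]{amsart}
\usepackage{amssymb}

\makeatletter
\renewcommand{\theenumi}{\@roman\c@enumi}
\makeatother

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\frA{\mathfrak{A}}
\def\frB{\mathfrak{B}}
\def\fra{\mathfrak{a}}
\def\frm{\mathfrak{m}}
\def\wt{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Gapped ground states that cannot be renormalized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entanglement renormalization, stabilizer codes, Frobenius morphism, differential operators}
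\maketitle

\section{Introduction}

For many gapped spin systems one can change the length scale without leaving the phase. For example, a quantum circuit of bounded depth turns the ground state of the toric code into the same state on a lattice of twice the spacing, together with some unentangled spins. This operation is called entanglement renormalization. By iterating it one describes the state by a tensor network of bounded bond dimension, known as a MERA. See \cite{Vid}, \cite{AV} and \cite{KRV} for the construction and the basic examples.

Haah found in \cite{Ha2} that his cubic code behaves differently: it splits into two decoupled models, and the new model splits into two copies of itself. To describe such behavior, we write $\omega\sim\omega'$ when two states in $\RR^D$ are in the same phase, and $b\cdot\omega$ for the state $\omega$ with all positions multiplied by $b$. Precise definitions are given in \S\ref{sec.charges}. A \emph{renormalization scheme} for $\omega$ is a finite list of states $\omega_1=\omega,\omega_2,\ldots,\omega_r$, together with relations
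\[
\omega_i\sim\bigotimes_k b_{ik}\cdot\omega_{j(i,k)}\qquad(1\leq i\leq r),
\]
where the products are finite and the $b_{ik}>1$ are real numbers. The scheme is \emph{uniform} if all $b_{ik}$ are equal. Swingle and McGreevy proposed in \cite{SM} that every stable gapped phase is a generalized $s$-source fixed point; a uniform scheme is the infinite-volume form of that notion. Our first result is that this fails, even for stabilizer codes.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item For every prime $p$ there is a translation-invariant stabilizer code on $\ZZ^4$, with two spins of dimension $p$ at each vertex, whose ground state $\omega$ has no renormalization scheme. In fact, if
\[
b_1\cdot\omega\otimes\cdots\otimes b_k\cdot\omega\ \sim\ b'_1\cdot\omega\otimes\cdots\otimes b'_{k'}\cdot\omega
\]
for positive real numbers $b_i$ and $b'_i$, then the two lists agree up to order.
\item There is a translation-invariant stabilizer code on $\ZZ^3$, with two qubits and two qutrits at each vertex, whose ground state has no uniform renormalization scheme.
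\end{enumerate}
\end{theorem}

All our Hamiltonians are sums of commuting local projections, hence gapped. Each has a unique state of energy zero on the infinite lattice, and this is what we call its ground state.

The earlier results on stabilizer codes that we know point in the opposite direction. In dimension two, a translation-invariant topological code with spins of prime dimension is a stack of toric codes \cite{Ha3}. In dimension three, Dua, Sarkar, Williamson and Cheng found schemes for many qubit codes, and conjectured that this is a general phenomenon \cite{DSWC}. Outside the class of stabilizer codes, some models are known not to be fixed points of the more restrictive ``foliated'' renormalization (see \cite{M1} and \cite{M2}).

The difficulty in Theorem~\ref{thm1} is that nothing is assumed about the auxiliary states $\omega_j$. Moreover, the equivalences need not preserve Pauli operators, commute with any translation, or have finite range. The usual algebraic description of codes therefore does not apply to them directly.

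We first eliminate the auxiliary states, and show that every equivalence induces an isomorphism between groups of charges. In our examples these groups are built from the coordinate ring $A$ of a subvariety of a torus over $\FF_p$. The main step is Proposition~\ref{rigidity}: a nonzero map of charges can change the scale only by a power of $p$, and it is linear over a ring of $p^e$-th powers. Questions about renormalization thus become questions about direct summands of the Frobenius push-forwards $F^e_*A$. We finish by constructing a surface singularity for which all these modules are indecomposable (Theorem~\ref{indec}).

In the second part of the paper we drop the requirement that only finitely many states occur. A \emph{splitting of range $\ell$} of $\omega$ is an identity
\begin{equation}\label{split}
\omega\otimes\pi=(\eta_0\otimes\eta_1\otimes\cdots\otimes\eta_k)\circ\alpha,
\end{equation}
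where $\pi$ and $\eta_0$ are pure product states, and $\alpha$ is an isomorphism of observable algebras such that $\alpha$ and $\alpha^{-1}$ enlarge supports by at most $\ell$. The states $\eta_1,\ldots,\eta_k$ are arbitrary, and we call them the \emph{branches}.

\begin{theorem}\label{thm2}
For $D=3$ and for $D=4$ there are a translation-invariant commuting projector Hamiltonian on $\ZZ^D$ and a constant $C$ with the following property. For every integer $\ell\geq1$, every splitting of range $\ell$ of the ground state has a branch whose spins within distance $C\ell$ of the origin have total Hilbert space dimension at least $2^{\ell^{D-2}}$. For $D=4$ one can take any of the codes in Theorem~{\rm\ref{thm1}(i)}.
\end{theorem}

The first $e$ layers of a branching MERA \cite{EV} with scale factor $b$ give a splitting of range $O(b^e)$, in which each branch lives on a lattice of spacing $b^e$. Hence these states have no exact branching MERA of bounded bond dimension, even if all its tensors are allowed to differ.

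Theorem~\ref{thm1} is proved in \S\ref{sec.charges} and Theorem~\ref{thm2} in \S\ref{sec.split}. The three-dimensional example in Theorem~\ref{thm2} is not a stabilizer code. We obtain it by gauging a symmetry of a stack of toric codes, a construction of the kind introduced in \cite{BB} and \cite{PW}. In \S\ref{sec.rem} we give a necessary condition for the existence of a scheme, and say which cases our arguments leave open.

\section{Charges and differential operators}\label{sec.charges}

We begin with the definition of a phase. A \emph{spin system} in $\RR^D$ is a family of sites, each with a position and a finite-dimensional Hilbert space, such that the number of sites in a unit ball is bounded. We denote by $\frA$ its $C^*$-algebra of observables, and by $\frA(x,r)$ the subalgebra of the sites within distance $r$ of $x$.

An isomorphism $\alpha\colon\frA'\to\frA$ is \emph{quasi-local} if there are $\kappa\geq1$ and a function $\epsilon(r)$, decreasing faster than every power of $r$, with the following property. For all $x$, all $r\geq1$ and all $a\in\frA'(x,r)$, the element $\alpha(a)$ is within $\epsilon(r)\|a\|$ of $\frA(x,\kappa r)$. We require the same for $\alpha^{-1}$, and we require the same bounds after tensoring with any matrix algebra. Circuits of bounded depth are quasi-local, and so are the automorphisms attached to gapped paths of local Hamiltonians \cite{BMNS}.

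We write $\omega\sim\omega'$ if $(\omega\otimes\pi)\circ\alpha=\omega'\otimes\pi'$ for a quasi-local $\alpha$ and pure product states $\pi,\pi'$. This is an equivalence relation, compatible with dilation and with tensor products, which we also call \emph{stacks}.

\begin{lemma}\label{elim}
Suppose that $\omega$ has a renormalization scheme, and let $T\subset\RR_{>0}$ be the group generated by the $b_{ik}$. Then there are two distinct finite multisets in $T$ such that the corresponding stacks of dilates of $\omega$ are in the same phase.
\end{lemma}

\begin{proof}
We may discard the $\omega_j$ that never occur when the relations are applied repeatedly to $\omega$. Each remaining $\omega_j$ is then, up to phase, a tensor factor of a $T$-dilate of $\omega$.

Consider the commutative monoid of phases generated by the $T$-dilates of the $\omega_j$. Its group completion is a $\ZZ[T]$-module, in which the vector $([\omega_j])_j$ is killed by a matrix $1-S$. The entries of $S$ involve only elements $b>1$ of $T$. Hence $\det(1-S)$ is nonzero, and it kills $[\omega]$. Write it as $P-P'$, where $P$ and $P'$ have nonnegative coefficients. Then $P\omega\otimes\eta\sim P'\omega\otimes\eta$ for some $\eta$ in the monoid. By the first paragraph, $\eta\otimes\eta'\sim P''\omega$ for some $\eta'$ and some $P''$ with nonnegative coefficients. We conclude that $(P+P'')\omega\sim(P'+P'')\omega$.
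\end{proof}

We now recall the codes that we use, in the polynomial notation of \cite{Ha1}. Let $R=\FF_p[x_1^{\pm1},\ldots,x_D^{\pm1}]$, and put $\bar h(x)=h(x^{-1})$. Fix coprime nonzero nonunits $f,g\in R$. We place two copies of $\CC[\ZZ/p]$ at each point of $\ZZ^D$. For $a\in R^2$, let $X(a)$ and $Z(a)$ be the products of shift and clock operators whose exponents are the coefficients of $a$. The \emph{Pauli operators} $X(a)Z(a')$ span the local observables. The two \emph{checks} at $u\in\ZZ^D$ are
\[
X(x^uf,\,x^ug)\quad\text{and}\quad Z(x^u\bar g,\,-x^u\bar f).
\]
The Hamiltonian is $\sum(1-\Pi)$, where $\Pi$ runs over the projections onto the eigenvalue $1$ of the checks.

The commutators of $X(a)$ with the $Z$-checks are given by the coefficients of $ga_1-fa_2$. Those of $Z(a')$ with the $X$-checks are given by the coefficients of $\bar fa'_1+\bar ga'_2$. Hence the checks commute. Since $f$ and $g$ are coprime, a Pauli operator that commutes with all checks is, up to a scalar, a product of checks in a unique way. If it lies in $\frA(x,r)$, then these checks are within distance $r+C_0$ of $x$, for a constant $C_0$. This holds because the Newton polytope of a product is the sum of the Newton polytopes of the factors.

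A pure product state has the same properties, if we take a suitable clock operator at each site as a check. By a \emph{stabilizer system} we mean a finite stack of product states and of dilates of codes as above, possibly for different primes.

A \emph{syndrome} $s$ assigns an eigenvalue to each check. We write syndromes additively, so that $0$ stands for the eigenvalue $1$. We say that $s$ is \emph{finite} if it has finite support, and \emph{elementary} if it is supported on one check. There is a unique state $\omega_s$ with the eigenvalues prescribed by $s$. Indeed, the checks are independent, and a Pauli operator that fails to commute with one of them has expectation zero. Uniqueness implies that $\omega_s$ is pure. The ground state is $\omega=\omega_0$, and
\begin{equation}\label{local}
\omega_s=\omega_{s'}\text{ on }\frA(x,r)\quad\text{if $s=s'$ within distance $r+C_0$ of $x$.}
\end{equation}
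The \emph{group of charges} $M$ is the group of finite syndromes, modulo those created by Pauli operators. We write $[s]$ for the class of $s$.

Every state defines a probability measure on syndromes, by measuring the checks. Suppose that $\psi$ is pure and that its measure has an atom at a finite $s$. The GNS representation of $\psi$ then contains a vector $\Omega$ with state $\omega_s$, so $\psi$ is unitarily equivalent to $\omega_s$. The images of $\Omega$ under Pauli operators span a dense subspace. Hence for every normal state of this representation, the measured syndrome is almost surely finite, of class $[s]$. In this case we say that $\psi$ \emph{has charge} $[s]$.

Let $A=R/(f,g)$. For a real number $b\neq0$, we denote by $A[b]$ the group $A$, with the monomial $x^u$ regarded as located at $bu$. The formulas for the commutators show that the group of charges of $b\cdot\omega$ is $A[b]\oplus A[-b]$.

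The invariance of charges under quasi-local maps has been studied in dimension two in \cite{CNN}. To prove additivity in our setting we spread out the charges using Frobenius powers of $f$. This device is familiar from the rigidity theory of algebraic $\ZZ^D$-actions \cite{KS}.

\begin{proposition}\label{charges}
Let $\omega$ and $\omega'$ be the ground states of two stabilizer systems, and suppose that $\omega\circ\alpha=\omega'$ with $\alpha$ quasi-local. For every finite $s$, the state $\omega_s\circ\alpha$ has a charge $\theta(s)$, and $\theta$ induces a group isomorphism $M\to M'$. Moreover, there is $\rho_0$ such that for every elementary $s$, the charge $\theta(s)$ has a representative supported within distance $\rho_0$ of $s$.
\end{proposition}

\begin{proof}
Let $a\in\frA'(x,r)$, with $r\geq1$ and $\|a\|\leq1$. If $s=s'$ within distance $t\geq\kappa r+C_0$ of $x$, then (\ref{local}) gives
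\begin{equation}\label{est}
|\omega_s(\alpha(a))-\omega_{s'}(\alpha(a))|\leq2\epsilon\big((t-C_0)/\kappa\big).
\end{equation}
We apply this with $s'=0$ to the projections of the checks of the second system, and sum. We obtain a function $\lambda(\rho)$, tending to $0$ as $\rho\to\infty$, with the following property. If $s$ is supported on at most $n$ checks, then in the state $\omega_s\circ\alpha$ the probability of a violated check at distance more than $\rho$ from the support of $s$ is at most $n\lambda(\rho)$.

The measured syndrome is therefore almost surely finite, so the measure has an atom and $\theta(s)$ is defined. It depends only on the unitary equivalence class of $\omega_s$, that is, on $[s]$. The same construction for $\alpha^{-1}$ gives an inverse. The last assertion holds as soon as $\lambda(\rho_0)<1$.

It remains to show that $\theta(s)=\sum_i\theta(s_i)$ when $s=s_1+\cdots+s_n$ and the $s_i$ are elementary. Suppose first that their positions $y_i$ are sufficiently far apart, in terms of $n$ and $\alpha$. Choose $\rho$ with $2n\lambda(\rho)<1/2$. Let $E_i$ be the event that the part of the measured syndrome within distance $\rho$ of $y_i$ has class $\theta(s_i)$. It has probability at least $1-\lambda(\rho)$ in the state $\omega_{s_i}\circ\alpha$. By (\ref{est}), it has probability at least $1-\lambda(\rho)-1/(2n)$ in the state $\omega_s\circ\alpha$. With positive probability, then, all $E_i$ hold and no check outside the $n$ disjoint balls is violated. This proves the formula in this case.

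For the general case, let $\sum f_vx^v$ be a multiple of $f$ by a unit, with $f_0=1$. For every power $q$ of $p$ we have
\begin{equation}\label{spread}
x^u=-\sum_{v\neq0}f_vx^{u+qv}\quad\text{in }A.
\end{equation}
Thus each $s_i$ is equivalent to a sum of a bounded number of elementary syndromes, arbitrarily far from each other and from any given bounded set. (For a check of a product state we use the empty sum.) We replace the $s_i$ in this way one after another. The first case then applies both to each $s_i$ and to $s$, and gives the formula.
\end{proof}

We say that an additive map $\theta\colon A\to A$ is \emph{bounded of slope} $c\neq0$ if $\theta(x^u)$ lies in the span of the $x^v$ with $|v-cu|\leq C$, for a constant $C$ independent of $u$. Each component $A[b]\to A[b']$ of the isomorphism in Proposition~\ref{charges} is bounded of slope $b/b'$.

Let $V=\Spec A$, a subscheme of the torus $\Spec R$. We call $(f,g)$ \emph{rigid} if the following hold over $\overline{\FF}_p$:
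\begin{enumerate}
\item $V$ is integral, of positive dimension.
\item No nontrivial translation preserves $V$, and $V^{-1}$ is not a translate of $V$.
\item The ratio of any two distinct monomials of $f$ is nonconstant on $V$.
\end{enumerate}

We will use Derksen's theorem \cite{Der} in the following form. Suppose that the set of zeros $n\geq0$ of a linear recurrence sequence in a field of characteristic $p$ contains no infinite arithmetic progression. Then it is contained in a finite union of sets
\[
\{c_0+c_1p^{k_1}+\cdots+c_tp^{k_t}\mid k_1,\ldots,k_t\geq0\},\qquad c_i\in\QQ.
\]

\begin{proposition}\label{rigidity}
Suppose that $(f,g)$ is rigid, and let $\theta\colon A\to A$ be nonzero and bounded of slope $c$. Then $c\in p^{\ZZ}$, and for every large power $q$ of $p$ we have
\[
\theta(a^qh)=a^{cq}\theta(h)\quad\text{for all }a,h\in A.
\]
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $A$. We show first that $c$ is rational. Fix $u$ with $\theta(x^u)\neq0$, and apply $\theta$ to (\ref{spread}). With $n=\lfloor cq\rfloor$ we get
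\[
\sum_vg_v(x^v)^n=0,\qquad\text{where }g_v=f_vx^{-nv}\theta(x^{u+qv}).
\]
The $g_v$ lie in a finite set independent of $q$, and $g_0\neq0$. Hence one tuple $(g_v)$ occurs for infinitely many $q=p^e$. By condition (iii) and the Vandermonde determinant, the corresponding recurrence vanishes on no infinite progression. Derksen's theorem, applied to $-n$ if $c<0$, gives fixed rational numbers $c_i$ such that $cp^e=\sum c_ip^{k_i}+O(1)$ for infinitely many $e$. Pass to a subsequence on which each difference $k_i-k_j$ and $k_i-e$ is constant or tends to $\pm\infty$. Merge the terms whose exponents have constant difference, and drop those that vanish. The dominant remaining term must have $k_i-e$ constant, and so $c\in\QQ$.

Write $c=n'/n$ with $n>0$. We show next that $\theta$ is periodic. For an integer $m\neq0$, let $V_m$ be the image of $V$ under the $m$-th power map. Its ideal is
\[
I_m=\{h\in R\mid h(x^m)=0\text{ in }A\}.
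\]
The inverse image of $V_m$ is the union of the translates of $V$ by $m$-torsion points. Condition (ii) therefore implies that $V_m$ has trivial stabilizer.

Let $w$ run over a set of representatives of $\ZZ^D/n\ZZ^D$. All elements
\[
\Phi_w(u)=x^{-n'u}\theta(x^{w+nu})\qquad(u\in\ZZ^D)
\]
lie in one finite-dimensional $\FF_p$-subspace of $A$. A basis of this subspace stays linearly independent over $K^q$ for large $q$. Indeed, the $K$-spans of the spaces of $K^q$-linear relations decrease with $q$, so they stabilize. The reduced echelon form of the limit has entries in $\bigcap_qK^q=\FF_p$, so the limit is zero. We fix such a $q$.

If $h=\sum h_vy^v\in I_n$, then applying $\theta$ to $x^{w+nu}h(x^n)^q=0$ gives
\[
\sum_vh_vx^{n'qv}\Phi_w(u+qv)=0.
\]
Let $\gamma\colon\ZZ^D\to\FF_p$ be a coordinate of $\Phi_w$ in our basis. By independence over $K^q$, and after taking a $q$-th root, we obtain
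\[
\sum_vh_v\gamma(u+qv)x^{n'v}=0\quad\text{in }A.
\]
Consider the span $\fra$ of the Laurent polynomials $\sum_vh_v\mu(x^{n'v})y^v$, for $h\in I_n$ and linear forms $\mu\colon A\to\FF_p$. It is an ideal, and we have shown that the functional $y^v\mapsto\gamma(u+qv)$ kills it. The zeros of $\fra$ are the points $\zeta$ with $\zeta V_{n'}\subseteq V_n$. These varieties are irreducible of the same dimension, so there is at most one such point. Hence the quotient by $\fra$ is a finite ring, in which all $y_i^t$ equal $1$ for some $t\geq1$. It follows that $\Phi_w$ is periodic under $qt\ZZ^D$. With $N=qtn$ and $N'=qtn'$, this says that
\begin{equation}\label{periodic}
\theta(x^{Nv}h)=x^{N'v}\theta(h)\qquad(v\in\ZZ^D,\ h\in A).
\end{equation}

Since $\theta\neq0$ and $A$ is a domain, (\ref{periodic}) gives $I_N\subseteq I_{N'}$, so $V_N=V_{N'}$. Write $N=mq_0$ and $N'=m'q_0'$, where $q_0,q'_0$ are powers of $p$ and $m,m'$ are prime to $p$. As $V$ is defined over $\FF_p$, we have $V_m=V_{m'}$. The translates of $V$ by $m$-torsion points are distinct, so $V\to V_m$ is birational. If $x_1,\ldots,x_r$ is a transcendence basis of $K$, then the projection of $V_m$ to these coordinates has degree $|m|^r[K:\FF_p(x_1,\ldots,x_r)]$. The same holds for $m'$, so $m'=\pm m$. The minus sign would make $V^{-1}$ a translate of $V$. Hence $m'=m$ and $c=q'_0/q_0$.

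By (\ref{periodic}), we have $\theta(a^{q_0}h)=a^{q'_0}\theta(h)$ for all $a$ in the subring generated by the $x^{mv}$. This subring has fraction field $K$. Clearing denominators gives the same identity for every $a\in A$, and the proposition follows.
\end{proof}

In particular, a bounded map of slope one lies in $\bigcup_q\End_{A^q}(A)$. This is the ring of differential operators of $A$ (see \cite{SVdB}, or \cite[\S2]{BMS} for the regular case). We will use the easy half of this description, which holds for maps between modules too. If a ring is finite over its $q$-th powers, then a map that is linear over them has finite order, because $\operatorname{ad}(a)^q=\operatorname{ad}(a^q)$.

We next construct a singularity with very few differential operators. The first step of the proof follows the idea of \cite{BGG} for the cubic cone. A cone would not be enough here, since its grading splits the Frobenius push-forwards.

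\begin{theorem}\label{indec}
Let $d\geq5$ be prime to $p$, and put
\[
G=u_1^d+u_2^d+u_3^d,\quad H=u_1^{d-3}u_2^2u_3^2,\quad B=\FF_p[[u_1,u_2,u_3]]/(G+H).
\]
Let $\frm$ be the maximal ideal of $B$. For every $q=p^e$ and every $\delta\in\End_{B^q}(B)$, there is $\chi(\delta)\in\FF_p$ such that $(\delta-\chi(\delta))\frm^i\subseteq\frm^{i+1}$ for all $i\geq0$. In particular, $F^e_*B$ is indecomposable for every $e$.
\end{theorem}

\begin{proof}
The associated graded ring of $B$ is the domain $\FF_p[u_1,u_2,u_3]/(G)$. Thus $B$ is a domain, and the $\frm$-adic order is a valuation $\nu$. Let $Y$ be the blow-up of $\frm$, and let $\cI=\frm\cO_Y$. This is the ideal of the smooth plane curve $\Gamma=\{G=0\}$. We have $\cI^i/\cI^{i+1}=\cO_\Gamma(i)$ and $T_\Gamma=\cO_\Gamma(3-d)$.

We may assume that $\delta\neq0$. Extracting $q$-th powers from monomials shows that $\nu(\delta h)\geq\nu(h)-3q$. Let $t$ be the minimum of $\nu(\delta h)-\nu(h)$. We extend $\delta$ to fractions by $\delta(h/a^q)=\delta(h)/a^q$. On the $j$-th chart of $Y$, the sections of $\cI^i$ are the $h\in B[1/u_j]$ with $\nu(h)\geq i$. Hence $\delta$ maps $\cI^i$ to $\cI^{i+t}$. It induces differential operators $\cO_\Gamma(i)\to\cO_\Gamma(i+t)$, not all zero. The symbol of a nonzero one, of order $j$, is a nonzero section of $T_\Gamma^{\otimes j}(t)$. Therefore $t\geq0$, and $\delta$ preserves each $\cI^i$. By the same argument, it acts on $\cO_\Gamma(i)$ with order zero, that is, by a scalar $c_i\in\FF_p$. We have to show that $c_i=c_{i+1}$.

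Suppose otherwise. Then $(\delta-c_{i+1})/(c_i-c_{i+1})$ gives a differential operator
\[
\sigma\colon\cO_\Gamma(i)\longrightarrow\cI^i/\cI^{i+2}
\]
which is a section of the projection. For a local section $a$ of $\cO_Y$, the commutator $a\sigma-\sigma a$ takes values in $\cO_\Gamma(i+1)$. If $a\in\cI$, then it is multiplication by the class of $a$ in $\cO_\Gamma(1)$. Suppose that $\sigma$ has order $j\geq2$. Its $j$-fold commutator with $a_1,\ldots,a_j$ is symmetric, is a derivation in each argument, and vanishes when one argument lies in $\cI$. It is thus a nonzero section of $T_\Gamma^{\otimes j}(1)$, which has negative degree. Hence $\sigma$ has order at most one, and $\partial a=a\sigma-\sigma a$ defines a derivation $\partial\colon\cO_Y\to\cO_\Gamma(1)$ that restricts to the quotient map on $\cI$.

Composing with the morphism $Y\to\PP^2$, we get a section $\xi$ of $T_{\PP^2}(1)|_\Gamma$. Consider the Euler sequence
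\[
0\to\cO_\Gamma(1)\to\cO_\Gamma(2)^{\oplus3}\to T_{\PP^2}(1)|_\Gamma\to0.
\]
Its first map is injective on $H^1$, being dual to the surjection
\[
H^0(\cO_\Gamma(d-5))^{\oplus3}\to H^0(\cO_\Gamma(d-4)).
\]
Therefore $\xi=\sum Q_j\,\partial/\partial u_j$ for quadratic forms $Q_j$. On the first chart of $Y$ we have $G/u_1^d+u_1\cdot(H/u_1^{d+1})=0$. Applying $\partial$ gives
\[
\sum_jQ_j\frac{\partial G}{\partial u_j}+H\in(G).
\]
This is impossible, since $H\notin(u_1^{d-1},u_2^{d-1},u_3^{d-1})$.

Finally, $\chi$ is a ring homomorphism. If $\delta$ is idempotent, then either $\delta$ or $1-\delta$ strictly increases the order, and is therefore zero.
\end{proof}

\begin{example}\label{ex4}
Let $D=4$. With the notation of Theorem~\ref{indec}, put
\[
u_i=x_i-1,\qquad f=u_1+u_2+u_3+u_4,\qquad g=G+H.
\]
The completed local ring of $V$ at the identity is $B$. We check that $(f,g)$ is rigid. The polynomial $g$ is absolutely irreducible, because $G$ and $H$ are coprime forms of consecutive degrees. The surface $V$ lies in no affine hyperplane other than $f=0$, which gives (iii).

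A translation by $\zeta$ sends $u_i$ to $\zeta_iu_i+\zeta_i-1$. If it preserves $V$, then it multiplies $g$ by a scalar. The coefficient of $u_i^{d-1}$ shows that $\zeta_i=1$ for $i\leq3$, and then also $\zeta_4=1$. If $V^{-1}$ were a translate of $V$, then some $\sum c_i/x_i$, with all $c_i\neq0$, would be constant on $V$. This is excluded by a point of the closure of $V$ with $x_1=0$ and $x_2x_3x_4\neq0$. Such a point exists: the section $x_1=0$ is a plane curve with $d$ points at infinity, so it is not contained in three lines.
\end{example}

\begin{example}\label{ex3}
Let $D=3$, $f=1+x_1+x_2$ and $g=1-x_3$. This is one of the fractal models of \cite{Yos}. Here $V$ is an open subset of a line, and $V^{-1}$ is an open subset of a smooth conic. It is immediate that $(f,g)$ is rigid for every $p$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For (i) we take the code of Example~\ref{ex4}. By Proposition~\ref{charges}, an equivalence between the two stacks gives an isomorphism
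\[
\bigoplus_i\big(A[b_i]\oplus A[-b_i]\big)\simeq\bigoplus_j\big(A[b'_j]\oplus A[-b'_j]\big)
\]
with bounded components. By Proposition~\ref{rigidity}, it splits according to the classes of the labels in $\RR^*/p^{\ZZ}$. Fix a positive class, and write its labels as $b_i=bp^{-e_i}$ and $b'_j=bp^{-e'_j}$. The same proposition shows that for $E\gg0$, the corresponding block is an isomorphism of $A$-modules
\begin{equation}\label{block}
\bigoplus_iF_*^{E+e_i}A\simeq\bigoplus_jF_*^{E+e'_j}A.
\end{equation}
We complete at the identity. The module $F^e_*B$ has rank $p^{2e}$, and it is indecomposable by Theorem~\ref{indec}. The Krull--Schmidt theorem now shows that the $e_i$ and the $e'_j$ agree up to order. By Lemma~\ref{elim}, there is no renormalization scheme.

For (ii) we take the stack $\omega$ of the codes of Example~\ref{ex3} for $p=2$ and $p=3$. Suppose that it has a uniform scheme with factor $b$. Lemma~\ref{elim} gives distinct finitely supported sequences $(m_e)_{e\in\ZZ}$ and $(m'_e)_{e\in\ZZ}$ with
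\[
\bigotimes_e(b^e\cdot\omega)^{\otimes m_e}\sim\bigotimes_e(b^e\cdot\omega)^{\otimes m'_e}.
\]
Choose $p\in\{2,3\}$ such that no positive power of $b$ is a power of $p$. The isomorphism of charges preserves the $p$-primary parts, and the labels $b^e$ lie in distinct classes modulo $p^{\ZZ}$. Comparing ranks in (\ref{block}) gives $m_e=m'_e$ for all $e$, a contradiction.
\end{proof}

\section{Splittings of ground states}\label{sec.split}

We first record some properties of an arbitrary splitting (\ref{split}). To simplify the notation, from now on we include the spins of $\pi$ in the original system, and omit the factor $\pi$ from all states. Thus $\alpha$ maps $\frA$ to $\frB_0\otimes\cdots\otimes\frB_k$. For a state $\psi$ on $\frA$, let $\psi_j$ be the restriction of $\psi\circ\alpha^{-1}$ to $\frB_j$. We define the \emph{$j$-th component} of $\psi$ by
\[
\psi^{(j)}=\Big(\psi_j\otimes\bigotimes_{i\neq j}\eta_i\Big)\circ\alpha.
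\]

\begin{lemma}\label{comp}
With this notation, the following hold.
\begin{enumerate}
\item The restriction of $\psi^{(j)}$ to $\frA(x,r)$ depends only on the restriction of $\psi$ to $\frA(x,r+2\ell)$.
\item If $\psi$ agrees with the ground state on $\frA(x,\ell)$ for all $x$ outside a bounded set, then $\psi^{(0)}$ is normal in the GNS representation of the ground state.
\item Suppose that the $j$-th components of $N$ states are perfectly distinguished by a measurement in $\frA(0,r)$. Then the sites of $\frB_j(0,r+\ell)$ have total dimension at least $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the bound on the ranges. In (ii), the state $\psi_0$ has the same pure marginal as $\eta_0$ at all but finitely many sites, so it is normal with respect to $\eta_0$. For (iii), apply $\alpha$ to the projections of the measurement, and take the partial expectation in the states $\eta_i$ with $i\neq j$. We get $N$ positive operators in $\frB_j(0,r+\ell)$ whose sum is at most $1$. Each has expectation $1$ in some state, so each has trace at least $1$.
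\end{proof}

We now describe the three-dimensional model. Start with the code given by $p=3$, $f=1-x_1$ and $g=1-x_2$ on $\ZZ^3$. It consists of a qutrit toric code in each horizontal plane. Its group of charges is $M=\bigoplus_{\ZZ}\FF_3^2$, and horizontal translations preserve the charge of a syndrome. Let $J_v$ be the unitary that negates the basis labels of both qutrits at the vertex $v$. Conjugation by all $J_v$ is an involution $O\mapsto\bar O$ that exchanges $\omega_s$ and $\omega_{-s}$. We call $O$ \emph{even} if $\bar O=O$. The projections $\Pi$ of the checks are even.

Add a qubit on each edge of $\ZZ^3$. We regard the basis configurations of these qubits as $1$-cochains modulo $2$, and call a configuration \emph{flat} if it is closed. Put $U_v=J_v\prod_{e\ni v}X_e$. If $O$ is a qutrit operator supported in a box $\Lambda$, and $o\in\Lambda$ is a base vertex, we define
\[
\wt O=\sum_{\varphi}|d\varphi\rangle\langle d\varphi|\otimes J^{\varphi}OJ^{\varphi}.
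\]
Here $\varphi\colon\Lambda\to\ZZ/2$ runs over the functions with $\varphi(o)=0$, the cochain $d\varphi$ is taken on the edges of $\Lambda$, and $J^\varphi=\prod J_v^{\varphi(v)}$. The operator $\wt O$ commutes with $U_v$ for $v\neq o$, while conjugation by $U_o$ replaces $O$ by $\bar O$. If $O$ is even, then $\wt O$ does not depend on $o$. On flat vectors, $O\mapsto\wt O$ is a representation that does not depend on $\Lambda$.

Our Hamiltonian imposes the following \emph{constraints}: flatness at each plaquette, $U_v=1$ at each vertex, and $\wt\Pi=1$ for each check. In the last case we use the smallest box containing the support of the check. These constraints are commuting local projections. When ancillas are present, we add their checks to the list.

\begin{lemma}\label{gauge}
\begin{enumerate}
\item Consider a flat state with $U_v=1$ for all $v\neq o$. Its restriction to a box $\Lambda\ni o$ is determined by its values on the $\wt O$ and the $\wt OU_o$, for $O$ supported in $\Lambda$.
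\item For every syndrome $s$ there is a unique flat state $\wt\omega_s$ with all $U_v=1$ and with $\wt\omega_s(\wt O)=\omega_s(O)$ for all even $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
An operator in $\Lambda$ is a sum of terms $X^ta$, where $t$ is a cochain on the edges of $\Lambda$ and $a$ is diagonal on the qubits. Such a term has expectation zero unless $t$ is closed on $\ZZ^3$. In that case $t=d\varphi$ with $\varphi$ supported in $\Lambda$, and $X^ta=U^\varphi J^\varphi a$. Without changing the expectation, we may replace $U^\varphi$ by $1$ or $U_o$. We may also average $J^\varphi a$ over the $U_v$ with $v\in\Lambda\smallsetminus\{o\}$, and restrict it to flat configurations. The result has the form $\wt O$. This proves (i), and also uniqueness in (ii), since $\wt O$ has expectation zero when $\bar O=-O$ and $U_o=1$.

For existence, let $\Omega$ be the GNS vector of $\omega_s$. Normalize the vector $\sum_\varphi|d\varphi\rangle\otimes J^\varphi\Omega$, where $\varphi$ runs over the functions on $\ZZ^3$ supported in a large box. Any limit of the resulting states has the required properties.
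\end{proof}

It follows that $\wt\omega=\wt\omega_0$ is the unique state of energy zero. Moreover, $\wt\omega_s=\wt\omega_{s'}$ on a box whenever $s=\pm s'$ on a fixed neighborhood of that box.

Suppose that a state satisfies all constraints except those deep inside a box $\Lambda$. We can then measure its charge up to sign, as follows. The product of the checks of one type in one layer of $\Lambda$ is a Pauli operator supported near the boundary of $\Lambda$. On a simply connected shell around the boundary, the qubit configuration is $d\varphi$, with $\varphi$ unique up to a constant. Conjugating these products by $J^\varphi$ gives an observable $Q(\Lambda)$, supported on the shell, with values in $M/\pm1$.

More generally, suppose that the violated constraints lie deep inside mutually distant boxes $\Lambda_1,\ldots,\Lambda_n$ in the interior of $\Lambda$. The complement of their cores is simply connected, so one $\varphi$ serves for all the shells. Hence the observables can be measured jointly on the state, and
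\begin{equation}\label{fusion}
Q(\Lambda)=\pm Q(\Lambda_1)\pm\cdots\pm Q(\Lambda_n)
\end{equation}
for some choice of signs.

We call a representation \emph{admissible} if it has a nonzero vector that satisfies all but finitely many constraints. A \emph{sector} is an equivalence class of irreducible admissible representations.

\begin{lemma}\label{sectors}
Every admissible representation contains a sector. Each sector has a charge in $M/\pm1$: this is the value of $Q(\Lambda)$ in every normal state whose violated constraints lie deep inside $\Lambda$. If $[s]\neq0$, then $\wt\omega_s$ is pure and represents the only sector of charge $\pm[s]$. Besides the sector of $\wt\omega$, there is at most one sector of charge zero.
\end{lemma}

\begin{proof}
Start with a vector as in the definition, and restore the ancillas by a local operator. Pass to a joint eigenvector of the plaquette constraints. The violated plaquettes form a finitely supported $2$-cocycle. Since $H^2_c(\RR^3,\ZZ/2)=0$, finitely many operators $X_e$ make the vector flat. Next pass to a joint eigenvector of the $U_v$, and apply the $Z_e$ along paths to $o$, so that $U_v=1$ for $v\neq o$. The operators $\wt O$ preserve these conditions. Using them, we obtain a unit vector $\xi$ with a definite finite syndrome $s$, and we may replace $s$ by any representative of $[s]$.

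If $[s]=0$, we take $s=0$ and pass to an eigenvector of $U_o$. If $[s]\neq0$, then $U_o\xi$ has syndrome $-s$. As $[-s]\neq[s]$, we have $\langle\xi,\wt OU_o\xi\rangle=0$ for all $O$. In both cases, Lemma~\ref{gauge} shows that the eigenvalue conditions determine the state of $\xi$. This state is therefore pure. In the first case there are two possibilities, one of which is $\wt\omega$. In the second, the vector $(\xi+U_o\xi)/\sqrt2$ has state $\wt\omega_s$. The argument applies in particular to the GNS vector of $\wt\omega_s$.

Finally, $Q(\Lambda')=\pm[s]$ on $a\xi$ whenever $a$ is local and $\Lambda'$ is large. These vectors are dense in the sector. For a state as in the statement, $Q(\Lambda)=Q(\Lambda')$ by (\ref{fusion}), which gives the assertion about charges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
All implied constants below depend only on the Hamiltonian. We treat first $D=3$, with the ground state $\wt\omega$.

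Let $\psi=\wt\omega_s$, with $s$ finite and $[s]\neq0$. The restriction of a pure state to a tensor factor is a factor state, so each $\psi^{(j)}$ is a factor state. By Lemma~\ref{comp}(i), it satisfies all constraints except those within distance $O(\ell)$ of the support of $s$. By Lemma~\ref{sectors}, its representation is a multiple of one sector. In particular, each $\psi_j$ is of type I. The representation of $\psi$ is thus a tensor product of irreducible representations of the $\frB_j$. The sector of $\psi^{(j)}$ is obtained by keeping the $j$-th of these and replacing the others by the GNS representations of the $\eta_i$.

We draw two conclusions. First, the sector of $\psi$ and the list of sectors of its components determine each other. Second, a sector other than that of $\wt\omega$ can occur as a $j$-th component for only one $j$. Its own $j$-th component is then itself, and its other components are the sector of $\wt\omega$. By Lemma~\ref{sectors}, it follows that
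\begin{equation}\label{two}
\text{at most two sectors of nonzero charge share a list of component charges.}
\end{equation}

We claim that components of nonzero charge occur for at most two indices $j$. Suppose that nonzero charges $\pm m_1,\pm m_2,\pm m_3$ occur for distinct indices $j_1,j_2,j_3$. These charges are pairwise distinct by the previous paragraph. Hence the four elements $m_1\pm m_2\pm m_3$ are distinct up to sign, and at least three are nonzero. Using horizontal translations, choose representatives $s_i$ of the $m_i$ deep inside large, mutually distant boxes $\Lambda_i$. Let $\psi$ be one of the states $\wt\omega_{s_1\pm s_2\pm s_3}$ of nonzero charge.

Near $\Lambda_i$, the state $\psi^{(j)}$ agrees with $\wt\omega_{s_i}^{(j)}$. Hence in this state $Q(\Lambda_i)$ equals $\pm m_i$ if $j=j_i$, and $0$ otherwise. By (\ref{fusion}), the charge of $\psi^{(j_i)}$ is $\pm m_i$, and all other components have charge zero. This does not depend on the signs, which contradicts (\ref{two}) and proves the claim.

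Now let $s$ run over the nonzero syndromes supported at the vertices $(0,0,z)$ with $0\leq z\leq\ell$. They give $(9^{\ell+1}-1)/2$ sectors. By (\ref{two}), we get at least $(9^{\ell+1}-1)/4\geq4^\ell$ lists of component charges. By the claim, there is $j$ such that the charge of $\wt\omega_s^{(j)}$ takes at least $2^\ell$ values. Lemma~\ref{comp}(ii) shows that $j\neq0$. These values are distinguished by $Q(\Lambda)$, for a box of size $O(\ell)$ around the origin. We conclude by Lemma~\ref{comp}(iii).

We turn to $D=4$, and take the code of Example~\ref{ex4}. Let $\tau_j$ be the automorphism of $\frA\otimes\frA$ that corresponds under $\alpha\otimes\alpha$ to exchanging the two copies of $\frB_j$. It has range at most $2\ell$ and preserves $\omega\otimes\omega$. By Propositions~\ref{charges} and~\ref{rigidity}, it acts on the summand $A[1]\oplus A[1]$ of the group of charges by a $2\times2$ matrix over $\End_{A^q}(A)$, for $q\gg0$. The entries extend to the completion $B$, so we can apply the homomorphism $\chi$ of Theorem~\ref{indec} to them.

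The product of the $\tau_j$ exchanges the two copies of $\frA$. The resulting matrices over $\FF_p$ therefore cannot all preserve the first coordinate line. Hence for some $j$, the entry $\delta$ from the first copy to the second has $\chi(\delta)\neq0$. Such a $\delta$ preserves the $\frm$-adic order, so it is injective.

The restriction of $(\omega_s\otimes\omega)\circ\tau_j$ to the second copy is $\omega_s^{(j)}$. If $[s]\in A[1]$, then the syndrome measured in $\omega_s^{(j)}$ has class $\delta[s]$ almost surely. In particular, $j\neq0$ by Lemma~\ref{comp}(ii). Let $s$ run over the syndromes supported on the $Z$-checks at $(i_1,i_2,0,0)$, with $0\leq i_1,i_2<\ell$. Since $x_1$ and $x_2$ are algebraically independent on $V$, the $p^{\ell^2}$ charges $\delta[s]$ are distinct. By (\ref{local}) and Lemma~\ref{comp}(i), the measured syndromes are supported within distance $O(\ell)$ of the origin. The states $\omega_s^{(j)}$ are thus distinguished by the checks in that ball, and Lemma~\ref{comp}(iii) completes the proof.
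\end{proof}

\section{Further remarks and questions}\label{sec.rem}

Following \cite{SVdB}, a complete local ring $S$ has \emph{finite $F$-representation type} if only finitely many indecomposable modules occur as summands of the $F^e_*S$. The proof of Theorem~\ref{thm1} gives a general obstruction in these terms.

\begin{proposition}\label{ffrt}
Suppose that $(f,g)$ is rigid and that the corresponding ground state has a renormalization scheme. Then the completion $S$ of $A$ at any maximal ideal has finite $F$-representation type.
\end{proposition}

\begin{proof}
Lemma~\ref{elim} gives an isomorphism (\ref{block}) with two different multisets of exponents. Complete it and cancel the common summands. The largest remaining exponent $e$ then occurs on one side only. Applying $F^i_*$, we see that for every $i\geq0$, each indecomposable summand of $F^{e+i}_*S$ already occurs for a smaller exponent.
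\end{proof}

\begin{remark}
The three-dimensional state $\wt\omega$ has no renormalization scheme whose equivalences have finite range, uniform or not. Indeed, apply the relations repeatedly, stopping along each factor as soon as it has been dilated by at least $L$. The ranges add up geometrically, so we get a splitting of range $O(L)$. Each branch has bounded dimension in a ball of radius $O(L)$ around the origin, contrary to Theorem~\ref{thm2}.
\end{remark}

\begin{remark}
Renormalization is often formulated on large finite tori. Suppose that the spins have bounded dimension, that the states of each type converge as the size grows, and that the transformations are quasi-local with uniform bounds. The images of a fixed local operator then form a precompact set. A diagonal argument gives a scheme in our sense, so Theorem~\ref{thm1} applies in that setting as well.
\end{remark}

Our results do not address the conjecture of \cite{DSWC} for qubit stabilizer codes in dimension three, since Theorem~\ref{thm1}(ii) uses two primes in an essential way. Also, Theorem~\ref{thm2} concerns only exact splittings of finite range. We leave the following questions open.

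\begin{question}
Does the state $\wt\omega$ have a renormalization scheme with quasi-local equivalences?
\end{question}

\begin{question}
Is the necessary condition in Proposition~\ref{ffrt} also sufficient?
\end{question}

\end{document}
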